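\documentclass[aps,prl,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\vect}[1]{{\bf #1}}
\newcommand{\Prob}{{\rm Prob}}
\newcommand{\bs}{\vect{b}^{\rm s}}
\newcommand{\bp}{\vect{b}^{\rm p}}
\begin{document}
\title{Stalled pulses and the exact Cram\'er function in the two-fluid
picture of shell-model intermittency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the two-fluid picture of the Gledzer-Ohkitani-Yamada (GOY) model, a coherent
pulse is driven by a scale-invariant random force of strength $\Gamma$. The
Cram\'er function of its growth exponent has so far been obtained only in
adiabatic or semiclassical approximations, both of order $1/\Gamma$. We
construct it rigorously, at every $\Gamma$, for a co-moving window of arbitrary
size. Its tails are linear, and their slope is at most of order
$\Gamma^{-1/2}$. The semiclassical expansion therefore fails: stalling near an
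unstable steady state is far more probable than following an instanton. The
underlying estimate also holds on the infinite lattice, and a weaker one holds
for the localized force favoured by the instanton theory.
\end{abstract}
\maketitle

A theory of turbulent intermittency has to say how rare the most singular
events are. The multifractal description \cite{F95} stores this information in
a Cram\'er function, but does not tell how to derive it from the dynamics.
Instanton methods are the usual candidate for this task, and shell models are
simple enough to put them to the test. The inviscid cascade of these models is
carried by self-similar pulses \cite{S78,DG98}. In the GOY model the pulse has
a growth exponent $z_0\simeq0.72$, and a computer-assisted proof of its
existence and stability is now available \cite{K26}.

Gilson and Dombre \cite{GD97} proposed that a pulse acquires other exponents
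through its interaction with an incoherent background, modelled by a white
force of relative strength $\Gamma$. By freezing the shape of the pulse, they
found that the exponent $z$ has, after $n$ cascade steps, a density
$\sqrt n\exp[ns(z)+s_1(z)]$, with $s$ proportional to $1/\Gamma$ and linear at
large $z$. They suspected this tail of being an artefact and asked for a
nonlinear treatment. Daumont, Dombre and Gilson \cite{DDG00} gave one in the
form
\begin{equation}
s(z)=-s_0(z)/\Gamma+O(1),
\label{semi}
\end{equation}
where $s_0$ is the action per step of a numerically computed self-similar
instanton. They studied the original force and two localized variants, and
preferred the one acting at the leading edge of the pulse. Other pulse-based
theories followed \cite{L02,M13}, and anomalous exponents have recently been
computed perturbatively around the Kolmogorov state of a different stochastic
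shell model \cite{M26}. To our knowledge, neither (\ref{semi}) nor the
existence of $s(z)$ has been established.

In this Letter we characterize $s(z)$ without approximation, and prove that the
linear tail is real while the scale $1/\Gamma$ is wrong. The reason is that the
GOY nonlinearity has rays of unstable steady states. Remaining near one has a
cost $\Lambda$ per unit time which does not depend on $\Gamma$ \cite{Ki81}.
Sliding along it with growth rate $v$ costs a further $v^2/\Gamma$. The cost
per unit of logarithmic gain, $\Lambda/v+v/\Gamma$, has the minimum
$2\sqrt{\Lambda/\Gamma}$. A similar balance was found by Bouchet and Touchette
in a two-variable system \cite{BT12}. Here it has to be justified on a whole
lattice of shells, most of which are neutral directions.

\medskip

With the usual parameters $Q=2$ and $\epsilon=1/2$, the model of \cite{GD97} is
$d\vect b/dt=\vect N[\vect b]+\boldsymbol\eta$, where
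\begin{equation}
N_m=2b^*_{m-2}b^*_{m-1}+\tfrac12b^*_{m-1}b^*_{m+1}-\tfrac14b^*_{m+1}b^*_{m+2},
\qquad
\langle\eta_m^*(t)\eta_{m'}(t')\rangle=\Gamma|\vect b|^3\delta_{mm'}\delta(t-t').
\end{equation}
Here $m\ge0$ and $|\vect b|^2=\sum|b_m|^2$. A force of equal strength on
infinitely many shells would make $|\vect b|$ infinite at once. We therefore
confine it to a window that follows the pulse. We label the shells by their
offset $j$ from the centre of the window, which consists of $|j|\le L$ and
initially starts at $m=0$. The integer $L\ge7$ is arbitrary. In the proper time
$d\tau=|\vect b|dt$,
\begin{equation}
d\vect b=\Big(\frac{\vect N[\vect b]}{|\vect b|}+\nu\sigma^2\Pi\vect b\Big)d\tau
+\sigma|\vect b|\,d\vect W,\qquad\sigma^2=\Gamma/2 .
\label{sde}
\end{equation}
The operator $\Pi$ projects on the window, of real dimension $D=4L+2$, and
$\vect W$ is a standard Brownian motion in it. The It\^o and Stratonovich
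readings of the original equation give $\nu=0$ and $\nu=3/4$; both are allowed.

To locate the pulse we fix any $R>1$ and put
$q(\vect b)=\sum_jR^{2j}|b_j|^2/|\vect b|^2$. The position $\log q/(2\log R)$
corresponds to the root-mean-square wavenumber if $R=Q$, and tends to the
barycentre as $R\to1$. A step ends when the position reaches $1/2$, that is,
when $q=R$. The window then advances by one shell.

We consider two versions. The \emph{full model} keeps all the shells and all
their interactions. The \emph{truncated model} keeps only the window. When it
advances, an empty shell is added in front, and the two rear shells are merged
into one of amplitude $(|b_{-L}|^2+|b_{-L+1}|^2)^{1/2}$. In both versions the
relabelling preserves $|\vect b|$ and leaves
\[
q\le q_1=1+R^{-1}-R^{-2},\qquad 1<q_1<R .
\]
The initial field is any one with $|\vect b|=1$ and $q\le q_1$. Let $\tau_n$ be
the end of step $n$, let $G_n=\log|\vect b(\tau_n)|$ and $\ell=\log Q$, and let
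$P_n(z)$ be the density of $z=G_n/(n\ell)$. Our results are the following. The
letter $c$ stands for positive constants, not always the same, which may depend
on $L$ and $R$.

\smallskip
(A) \emph{In the truncated model, for every $\Gamma>0$, there are numbers
$p_\pm>0$ and an analytic, strictly convex function $\varphi$ on $(-p_-,p_+)$,
independent of the initial field, such that for every real $z$, as
$n\to\infty$,}
\begin{equation}
P_n(z)=\sqrt n\,e^{ns(z)+s_1(z)}[1+o(1)],\qquad
s(z)=\min_p[\varphi(p)-p\ell z].
\label{exact}
\end{equation}
\emph{The function $s$ is analytic and strictly concave,
$-\ell p_+<s'<\ell p_-$, and}
\begin{equation}
s(z)=-p_\pm\ell|z|+\log|z|+O(1)\qquad(z\to\pm\infty).
\label{tail}
\end{equation}
\emph{The moment $\langle|\vect b(\tau_n)|^p\rangle$ is finite exactly when
$-p_-<p<p_+$.}

\smallskip
(B) \emph{In both models, for all small enough $\Gamma$, uniformly in the
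starting field and at any step,}
\begin{equation}
\Prob(G_1\ge x)\ge\exp\Big(-\frac c\Gamma-\frac{9x}{4\sqrt\Gamma}\Big)
\qquad(x\ge0).
\label{stall}
\end{equation}
\emph{In the truncated model the same bound holds for $-G_1$.}

\smallskip
(C) \emph{In the truncated model there is $p_0>0$ such that, for all small
$\Gamma$,}
\begin{equation}
p_0<p_\pm\le\frac9{4\sqrt\Gamma}.
\label{slopes}
\end{equation}
\emph{The point $\bar z$ where $s$ takes its maximum $0$ stays bounded as
$\Gamma\to0$. For each $z>1$ there is $\delta>0$ such that, for small $\Gamma$,
$\Prob(\tau_n\le\delta n/\sqrt\Gamma\,|\,G_n\ge n\ell z)\to0$ as
$n\to\infty$.}

\smallskip
(D) \emph{Take the truncated model with real fields and $\sigma^2=\Gamma$, and
multiply the force on shell $j$ by $b_{j-2}b_{j-1}/|\vect b|^2$, which is the
choice preferred in \cite{DDG00}. Start from a field carried by the first two
shells, both nonzero. Then, for small $\Gamma$ and all $n\ge1$, $x\ge0$,}
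\begin{equation}
\Prob(G_n\ge x)\ge c_\Gamma\exp\Big(-\frac{cn}\Gamma-\frac{cx}{\sqrt\Gamma}\Big),
\label{local}
\end{equation}
\emph{where $c_\Gamma>0$ and $c$ may depend on the initial field, and only
$c_\Gamma$ depends on $\Gamma$.}

\smallskip
Statements (A) and (C) give
\begin{equation}
0\ge s(z)\ge-\frac{9\ell}{4\sqrt\Gamma}\,|z-\bar z|,\qquad\text{hence}\qquad
\lim_{\Gamma\to0}\Gamma s(z)=0\quad\text{for every }z .
\end{equation}
Thus (\ref{semi}) can only hold with $s_0\equiv0$. The last part of (C) adds
that the pulses responsible for large exponents really are slow. The failure of
(\ref{semi}) is not due to the truncation. In the full model, let $g_n$ be a
median of $G_n$. By (B) and the Markov property, the probability that
$G_{n+1}\ge g_n+n\ell\Delta z$ is at least
$\frac12\exp[-c/\Gamma-9n\ell\Delta z/(4\sqrt\Gamma)]$. The action per step for
an excess $\Delta z>0$ therefore vanishes, whichever of the limits
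$n\to\infty$ and $\Gamma\to0$ is taken first. For the force in (D), the action
per step needed to exceed $z$ is bounded independently of $z$, so that it
cannot grow like a parabola. The proofs of (A)--(C) also apply to the real
fields used in \cite{DDG00}, with $9/8$ in place of $9/4$.

\medskip

We begin with (A), which we prove by the spectral method for Markov chains
\cite{HH01}. In this proof only, $c$ may depend on $\Gamma$ and $p$. By It\^o's
formula, the direction $\vect C=\vect b/|\vect b|$ is an autonomous diffusion
on the sphere, and
\begin{equation}
d\log|\vect b|=a(\vect C)\,d\tau+\sigma\,dw,\qquad
a={\rm Re}\,(\vect C,\vect N[\vect C])+\sigma^2(\nu+D/2-1).
\label{polar}
\end{equation}
Since the noise is isotropic, the Brownian motion $w$ is independent of
$\vect C$. On functions $|\vect b|^pg(\vect C)$ the generator acts as
\begin{equation}
{\cal L}_p=\tfrac12\sigma^2\Delta_S+\vect N^\perp\!\cdot\nabla_S+V_p,\qquad
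V_p=pa+\tfrac12\sigma^2p^2,
\end{equation}
where $\vect N^\perp$ is the tangential part of $\vect N$. A step starts in the
compact set $K=\{q\le q_1\}$ and ends on the boundary of $\Omega=\{q<R\}$. This
boundary is smooth, because the critical values of $q$ are the $R^{2j}$. The
domain $\Omega$ is connected, because shrinking the shells $j\ge1$ retracts it
on the unit sphere of the remaining ones.

Let $\mu(p)$ be the principal Dirichlet eigenvalue of ${\cal L}_p$ in $\Omega$.
It is simple and isolated, has positive direct and adjoint eigenfunctions, and
equals the growth rate of $\langle\exp\int_0^\tau V_p\,;\tau<\tau_1\rangle$
\cite{P95}. Hence $\mu$ is convex, $\mu(0)<0$, and
$\mu(p)\ge\mu(0)-c|p|+\sigma^2p^2/2$. It has exactly two zeros, both simple,
and \emph{these are $-p_-$ and $p_+$.}

For $p$ between them, define on continuous functions on $K$ the transfer
operator
\[
(T_pg)(\vect C_0)=\langle e^{pG_1}g(\vect C_1)\rangle ,
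\]
where $\vect C_1$ is the direction after the first relabelling. By the
Feynman-Kac formula, $T_pg$ is the restriction to $K$ of a solution of
${\cal L}_pu=0$ in $\Omega$, with boundary values given by $g$. Interior
estimates make $T_p$ compact. Harnack's inequality gives
$\max_KT_pg\le c\min_KT_pg$ for $g\ge0$. The Krein-Rutman theorem then provides
an eigenfunction $h_p>0$, and \emph{we call its eigenvalue $e^{\varphi(p)}$.}

The weight $e^{pG_1-\varphi(p)}h_p(\vect C_1)/h_p(\vect C_0)$ defines a tilted
Markov chain. By the Harnack bound it satisfies Doeblin's condition, so
$e^{\varphi(p)}$ is simple and dominates the rest of the spectrum. Moreover
$T_p$ is analytic in the strip $-p_-<{\rm Re}\,p<p_+$. For small real $k$,
perturbation theory yields
\begin{equation}
\langle e^{(p+ik)G_n}\rangle=e^{n\varphi(p+ik)}\big[\alpha(p+ik)+O(e^{-n/c})\big],
\label{gap}
\end{equation}
with $\varphi$ and $\alpha$ analytic and $\alpha(p)>0$.

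We also need a bound for all $k$. Given the path of $\vect C$, the gain $G_n$
is Gaussian with variance $\sigma^2\tau_n$. The modulus of (\ref{gap}) is
therefore at most $\langle e^{pG_n-\sigma^2k^2\tau_n/2}\rangle$. Since $K$ is
at a positive distance from $\partial\Omega$, Doob's inequality gives
$\Prob(\tau_1\le t)\le ct$. The same holds for the tilted law, whose weight,
averaged over $w$, is bounded when $\tau_1\le1$. Under that law $\tau_1$ thus
dominates a uniform variable on $[0,1/c]$, and the mean of
$e^{-\sigma^2k^2\tau_1/2}$ is at most $(1+k^2/c)^{-1}$. Iterating over the
steps,
\begin{equation}
|\langle e^{(p+ik)G_n}\rangle|\le c\,e^{n\varphi(p)}(1+k^2/c)^{-n}.
\label{decay}
\end{equation}
This shows that $G_n$ has a continuous density. Compared with (\ref{gap}), it
also gives $\varphi''(p)>0$. We now invert the Fourier transform at
$G_n=n\varphi'(p)$, rescale $k$ by $\sqrt n$, and use (\ref{decay}) for
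dominated convergence. The result is (\ref{exact}) at $\ell z=\varphi'(p)$,
with $e^{s_1}=\ell\alpha(p)/\sqrt{2\pi\varphi''(p)}$.

It remains to examine the ends of the interval. The function
$u_p=\langle e^{pG_1}\rangle$ satisfies $u_p-1=(-{\cal L}_p)^{-1}V_p$, with
Dirichlet conditions. Let $\psi_p,\psi_p^\dagger$ be the principal
eigenfunctions, normalized by $\int\psi_p\psi_p^\dagger=1$. As
$p\uparrow p_+$,
\[
u_p=\frac{\psi_p}{-\mu(p)}\int_\Omega\psi_p^\dagger V_p+O(1).
\]
At $p=p_+$, Green's formula and $V_p={\cal L}_p1$ turn the integral into
$\frac12\sigma^2\oint|\nabla\psi_p^\dagger|$, which is positive by Hopf's
lemma. Since $\min_Ku_p\le e^{\varphi(p)}\le\max_Ku_p$, we obtain
$\varphi(p)=-\log(p_+-p)+O(1)$, and likewise at $-p_-$. Hence $\varphi'$ takes
every real value. The Legendre transform gives (\ref{tail}), and $s'=-\ell p$
gives the bounds on the slope. Finally
$\langle e^{pG_n}\rangle\ge(\min_Ku_p)^n$ diverges at both ends of the
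interval, and so is infinite outside it. This proves (A).

\medskip

We turn to (B). Let $\vect e_j$ be the unit vector of shell $j$. The field
\begin{equation}
\bs=(2\vect e_0+\vect e_{-3})/\sqrt5
\end{equation}
is steady, since no triad contains two of its shells, and $q(\bs)<1$. Its
Jacobian $M$ involves only the shells $-5,\dots,2$. On real perturbations,
$\sqrt5M$ is given by
\begin{equation}
\begin{aligned}
\dot X_{-5}&=-\tfrac14X_{-4},&
\dot X_{-4}&=\tfrac12X_{-5}-\tfrac14X_{-2},&
\dot X_{-2}&=2X_{-4},\\
\dot X_{-1}&=3X_{-2}-\tfrac12X_1,&
\dot X_1&=4X_{-1}+X_2,&
\dot X_2&=4X_1,
\end{aligned}
\end{equation}
and $\dot X_{-3}=\dot X_0=0$. This system is block triangular. The first row
has eigenvalues $0,\pm i\sqrt{5/8}$ and the second $0,\pm\sqrt2$. On imaginary
perturbations the sign is reversed. The positive real parts of the eigenvalues
of $M$ thus add up to $\Lambda=\sqrt{8/5}$. The constant in (\ref{stall}) comes
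from $2\sqrt\Lambda<9/4$.

We shall hold the field near this state with the classical feedback of least
energy. Take a small $\kappa>0$, and write $M+\kappa$ on the window in
orthogonal block upper triangular form, with a stable block followed by an
unstable block $M_u$. Put
\[
\Lambda'={\rm tr}\,M_u\le\Lambda+\kappa D,\qquad
S=\int_0^\infty e^{-M_ut}e^{-M_u^Tt}dt,\qquad
B={\rm diag}(0,S^{-1}),\qquad A=M-B .
\]
From $M_uS+SM_u^T=1$ we get ${\rm tr}\,B=2\Lambda'$ and
$A^TB+BA=-B^2-2\kappa B$. We also get $M_u-S^{-1}=-SM_u^TS^{-1}$, so that $A$
is stable. The process $d\vect Y=A\vect Yd\theta+d\vect W$ has a stationary
covariance $\Sigma$ with $A\Sigma+\Sigma A^T=-1$. Multiplying by $B$ and taking
the trace gives
\begin{equation}
\langle|B\vect Y|^2\rangle={\rm tr}(B^2\Sigma)\le2\Lambda' .
\label{lq}
\end{equation}
Outside the shells $-5,\dots,2$ the matrix $A$ equals $-\kappa$. The edge
shells of the window are therefore independent Ornstein-Uhlenbeck processes.

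Next we make the noise additive. For any smooth function $r(\theta)$, put
$\vect b=e^{r(\theta)}\vect y$ and $d\theta=|\vect y|^2d\tau$. Then
\begin{equation}
d\vect y=(\vect F[\vect y]-r'\vect y)\,d\theta+\sigma\,d\vect W,\qquad
\vect F=\vect N[\vect y]/|\vect y|^3+\nu\sigma^2\Pi\vect y/|\vect y|^2 .
\label{add}
\end{equation}
We use the norm $\|\vect y\|^2=\sum_j(1+R^{2j})|y_j|^2$, which is equivalent to
$|\vect y|^2$ while $q\le R$. In this norm $\vect N$ is a bounded quadratic
map, uniformly in the number of shells behind the window. Suppose that a drift
$\vect f$ is added in the window, and that an event has probability $\tilde P$
for the driven process. Girsanov's formula and the entropy inequality bound its
true probability by
\begin{equation}
\Prob\ge\exp[-({\cal H}+1)/\tilde P],\qquad
{\cal H}=\frac1{2\sigma^2}\Big\langle\int|\vect f|^2d\theta\Big\rangle ,
\label{entropy}
\end{equation}
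the mean being taken for the driven process. We now build a path in four
stages. All estimates are uniform in the starting point of each stage, so the
probabilities multiply by scale invariance and the Markov property.

The first and last stages rely on one observation. With $r=0$, any displacement
of the window shells along a path of bounded length that keeps away from the
origin can be followed, to a fixed accuracy, with probability at least
$e^{-c/\sigma^2}$. Indeed, it may be traversed in a time so short that the
bounded drift $\vect F$ is negligible. It then suffices that $\sigma\vect W$
follow the path, and the Cameron-Martin formula gives the bound.

In the first stage we increase $|b_0|$ by a large fixed amount, at constant
phase. This keeps $q\le q_1$. We then rotate the added vector, within the
shells $-3$ and $0$, to the direction $\bs$. If the amount is large enough, $q$
stays below $R$, and the rescaled field ends with $\|\vect y-\bs\|\le\eta^2$,
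for any prescribed $\eta>0$.

In the last stage we increase $|b_1|$ by a large fixed amount. From any state
with $q<R$ this ends the step, and changes $\log|\vect b|$ by at most $c$. At
any fixed $\Gamma$, the same move ends the step in a bounded proper time with a
probability bounded below. So $\tau_1$ and $G_1$ have exponential moments in
the full model too.

For the two middle stages write $\vect y=\bs+\vect X+\vect Z$, with $\vect X$
in the window and $\vect Z$ outside it. In the truncated model $\vect Z=0$. We
choose
\begin{equation}
\vect f=A\vect X-\Pi(\vect F[\vect y]-r'\vect y)
=r'\bs-B\vect X+O(|\vect X|^2+\|\vect Z\|^2+\sigma^2+|r'||\vect X|).
\label{force}
\end{equation}
The driven process obeys, exactly,
\begin{equation}
d\vect X=A\vect X\,d\theta+\sigma\,d\vect W,\qquad
\frac{d\vect Z}{d\theta}=-r'\vect Z+\frac{(1-\Pi)\vect N[\vect X+\vect Z]}{|\vect y|^3}.
\label{driven}
\end{equation}

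The second stage brings $\vect y$ into the set
\[
{\cal U}=\{|\vect X|\le\sigma^{3/4},\ \|\vect Z\|\le\rho\sigma\},
\]
where $\rho$ is a small constant fixed below. Take $r=2\log(1+\theta)$ for
$\theta\le\eta/\sigma$, and switch $\vect f$ off if $|\vect X|$ or
$(1+\theta)\|\vect Z\|$ reaches $\eta$. Until then, for small $\eta$,
(\ref{driven}) gives
$d\|\vect Z\|/d\theta\le-\|\vect Z\|/(1+\theta)+c|\vect X|^2$. Hence
\[
(1+\theta)\|\vect Z\|\le\eta^2+c\int_0^{\eta/\sigma}(1+\theta')|\vect X|^2d\theta' .
\]
Since $\langle|\vect X|^2\rangle\le c(\eta^4e^{-\theta/c}+\sigma^2)$, the right
side is at most $c\eta^2$ with probability $3/4$, where $c$ does not depend on
$\eta$. If $\eta$ is small enough, the threshold on $\vect Z$ is then not
reached, and at the end $\|\vect Z\|\le c\eta\sigma\le\rho\sigma$. With
probability tending to one as $\sigma\to0$, the Gaussian process $\vect X$
stays below $\eta$ and ends below $\sigma^{3/4}$. By (\ref{force}),
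${\cal H}\le c/\sigma^2$. This stage thus succeeds with probability at least
$e^{-c/\sigma^2}$. Its gain is positive and $O(\log1/\sigma)$.

The third stage is the stall. It consists of cycles, each of which leads from
${\cal U}$ back to ${\cal U}$ while $r$ increases by $1$. Put
$v=\sqrt{2\Lambda'}$, take $r=\sigma v\theta$ for $\theta\le1/(\sigma v)$, and
write $\vect X=\sigma\vect Y$, $\vect Z=\sigma\vect U$. We switch $\vect f$ off
if $|\vect Y|$ reaches $\sigma^{-1/2}$ or $\|\vect U\|$ reaches $2\rho$. Until
then $\vect f/\sigma=v\bs-B\vect Y+O(\sigma(1+|\vect Y|^2))$. The initial value
$|\vect Y|\le\sigma^{-1/4}$ contributes only $O(\sigma^{-1/2})$ to ${\cal H}$.
By (\ref{lq}),
\begin{equation}
{\cal H}\le\frac{v^2/2+\Lambda'+o(1)}{\sigma v}
=\frac{\sqrt{2\Lambda'}+o(1)}\sigma .
\label{cost}
\end{equation}

We must show that the driven cycle succeeds with probability tending to one.
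For $\vect Y$ this is clear, since it is a stable Ornstein-Uhlenbeck process
observed over a time of order $1/\sigma$. For $\vect U$ we use the slow time
$\vartheta=\sigma\theta\le1/v$, in which
\begin{equation}
\frac{d\vect U}{d\vartheta}=-v\vect U+|\vect y|^{-3}
\Big\{(1-\Pi)\vect N[\vect U]+\sum_i\chi_i(\vect Y)\,{\cal G}_i(\vect U)\Big\}.
\label{slow}
\end{equation}
The sum is finite and the ${\cal G}_i$ are bounded affine maps. The $\chi_i$
are the real and imaginary parts of $Y_{\pm L}$, $Y_{L-1}Y_L$ and
$Y_{-L+1}Y_{-L}$. Because the edge shells are independent, each $\chi_i$ has
zero stationary mean, and its correlation time in $\vartheta$ is $O(\sigma)$.
Also $\int(1+|\vect Y|)^4d\vartheta$ is bounded in mean. It follows that
$\int_0^\vartheta\chi_i\to0$ in probability, uniformly in $\vartheta$, and that
the total variation of $\vect U$ before the switch-off is bounded in
probability. An integration by parts then shows that the sum in (\ref{slow})
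contributes $o(1)$. So does the correction
$|\vect y|^{-3}-1=O(\sigma(1+|\vect Y|))$.

By Gronwall's lemma, $\vect U$ stays within $o(1)$ of the solution of
$d\vect U/d\vartheta=-v\vect U+(1-\Pi)\vect N[\vect U]$. We fix $\rho$ so small
that this solution satisfies $\|\vect U\|\le\rho e^{-v\vartheta/2}$. With
probability tending to one there is then no switch-off, and the cycle ends in
${\cal U}$.

By (\ref{entropy}) and (\ref{cost}), a cycle has true probability at least
$\exp[-(2\sqrt{\Lambda'}+o(1))/\sqrt\Gamma]$. We choose $\kappa$ so that
$2\sqrt{\Lambda'}<9/4$. A gain $x$ needs at most $x+c$ cycles, and the other
three stages cost a factor $e^{-c/\Gamma}$. This proves (\ref{stall}). In the
truncated model there is no $\vect U$, and we may take $r=-\sigma v\theta$
instead. Then $x+O(\log1/\sigma)$ cycles give $G_1\le-x$, which completes the
proof of (B).

\medskip

The upper bound in (C) is now immediate, since (B) makes
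$\langle e^{\pm pG_1}\rangle$ infinite for $p>9/(4\sqrt\Gamma)$. For the lower
bound we use the energy $E=\sum_jQ^{-2j}|b_j|^2$ and the clock
$\sigma^2\sqrt E\,dt$. The field $\vect N$ conserves $E$ and has zero
divergence. In the variables $Q^{-j}b_j/\sqrt E$, which lie on a sphere, the
mean duration $u$ of a step therefore solves
\begin{equation}
\sigma^{-2}\vect N\cdot\nabla u+{\rm div}({\sf a}\nabla u)+\vect d\cdot\nabla u=-1,
\qquad u|_{\partial\Omega}=0 .
\label{exit}
\end{equation}
Here $\vect N$ is tangent and divergence-free, while the positive definite
matrix ${\sf a}$ and the vector $\vect d$ are smooth and independent of
$\Gamma$. Incompressible drifts cannot make such exit times large
\cite{BKNR10}. We check this in the presence of $\vect d$ by Talenti's
level-set argument \cite{T76}.

Let $m(\lambda)$ be the volume of $\{u>\lambda\}$, let ${\cal A}(\lambda)$ be
the area of its boundary, and let $J(\lambda)=\int_{u=\lambda}|\nabla u|$.
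Integrate (\ref{exit}) over $\{u>\lambda\}$. The term in $\vect N$ drops out,
being the divergence of $\sigma^{-2}(u-\lambda)\vect N$. For almost every
$\lambda<\max u$, the coarea formula, the Cauchy-Schwarz inequality and the
isoperimetric inequality give
\[
J\le cm+c\int_\lambda^\infty{\cal A},\qquad
{\cal A}^2\le J|m'|,\qquad m^{1-\beta}\le c{\cal A},\qquad\beta=\frac1{D-1}.
\]
Thus ${\cal A}\le cJ|m'|m^{\beta-1}$, and $|m'|m^{\beta-1}$ has a bounded
integral. Gronwall's lemma yields $J\le cm$. Hence $1\le c|m'|m^{2\beta-1}$,
and integration in $\lambda$ gives $\max u\le c$.

By the Markov property, the duration of a step in this clock has an exponential
tail, uniformly in $\Gamma$. In the same clock $\log E$ has bounded drift and
variance, and it differs from $2\log|\vect b|$ by a bounded amount. So
$\langle e^{p_0|G_1|}\rangle\le c$ for some $p_0>0$, uniformly in $\Gamma$ and
in the starting field. This gives $p_\pm>p_0$ and $s(z)\le c-p_0\ell|z|$,
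whence $|\bar z|\le c$.

The same moment bound gives $\Prob(G_{n-1}\ge-cn)\ge1/2$. Together with (B), it
shows that $\Prob(G_n\ge n\ell z)\ge\exp(-cnz/\sqrt\Gamma)$ for $z>1$ and large
$n$. On the other hand, a relabelling multiplies $E$ by at most $Q^2$. Between
relabellings, $\frac12\log E$ has drift and variance at most $c\Gamma$ per unit
of proper time. Suppose that $G_n\ge n\ell z$ and
$\tau_n\le\delta n/\sqrt\Gamma$. For small $\Gamma$ and large $n$, the
martingale part of $\frac12\log E$ must then reach $n\ell(z-1)/2$ with a
quadratic variation at most $c\delta n\sqrt\Gamma$. This has probability at
most $\exp[-n(z-1)^2/(c\delta\sqrt\Gamma)]$, which is negligible in comparison
if $\delta$ is small. This proves (C).

\medskip

The force in (D) vanishes on $\bs$, so we need another trap. It will be a
periodic orbit of the noiseless equation. For the moment we number the window
from $-2$, so that its rear pair is $(-2,-1)$, and we sort the shells into
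classes modulo 3. Changing the sign of one class reverses time. A solution is
therefore $4T$-periodic if its class 1 vanishes at $t=0$ and its class 2 at
$t=T$.

Start from $\vect e_0+\vect v$, with $\vect v$ in class 2. To first order in
$\vect v$, class 2 at time $T$ equals $\vect v$ on the shells $j\ge5$, and
$\cosh(T\sqrt H)\vect v$ on the shells $(-1,2)$, where
\[
H=\begin{pmatrix}-5/8&-1/8\\4&1\end{pmatrix}.
\]
The eigenvalues of $H$ are $(3\pm\sqrt{41})/16$; we call the negative one
$-\omega^2$. At $T=\pi/(2\omega)$ this linear map has a one-dimensional kernel,
and its eigenvalue $\cos\omega T$ crosses zero transversally. The theorem on
bifurcation from a simple eigenvalue \cite{CR71} then gives a branch of
periodic orbits, analytic in a small amplitude $\varepsilon$.

To first order, the shells $-1$ and $2$ are nonzero multiples of
$\varepsilon\cos\omega t$, and the shells $-2$ and $1$ of
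$\varepsilon\sin\omega t$. Each shell $j\ge3$ vanishes at $t=0$ or at $t=T$, so
its order in $\varepsilon$ is at least that of $N_j$. Induction on the order
gives $b_j=\varepsilon^{d_j}[g_j(t)+O(\varepsilon)]$, where
\[
d_1=d_2=1,\qquad d_j=d_{j-2}+d_{j-1},\qquad\dot g_j=2g_{j-2}g_{j-1}\quad(j\ge3).
\]
Hence no shell vanishes identically. We fix a small $\varepsilon$. The rear
pair winds around the origin, so after a rescaling the orbit passes through a
point $\bp$ whose rear pair is that of the initial field.

Let ${\cal B}$ be the ball of radius $\sigma$ around $\bp$, and start the noisy
system in it. After one period of physical time, $(\vect b-\bp)/\sigma$
approaches, as $\sigma\to0$, a Gaussian vector given by the linearized
equation, with bounded mean. Its covariance is nondegenerate. Otherwise the
adjoint equation $\dot\zeta_k=-\sum_j\zeta_j\,\partial N_j/\partial b_k$ would
have a nonzero solution with $\zeta_jb_{j-2}b_{j-1}\equiv0$ for all $j$.
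Analyticity in time would give $\zeta_j\equiv0$ for $j\ge0$. The equations for
$k=1$ and $k=0$ would then give $\zeta_{-1}b_0\equiv0$ and
$\zeta_{-2}b_{-1}\equiv0$, a contradiction. So the field passes from
${\cal B}$ to $(1+\sigma){\cal B}$ in one period, without ending the step, with
probability at least $1/c$. By repetition it gains $x$ with probability at
least $e^{-c(x+1)/\sigma}$.

To enter and leave this trap, note that a brief strong force on shell $j$ moves
that shell alone, to any accuracy, provided $b_{j-2}b_{j-1}\ne0$. A tube around
a finite sequence of such pushes has positive probability by the support
theorem. For a fixed tube, the Freidlin-Wentzell lower bound makes this
probability at least $e^{-c/\Gamma}$, uniformly on compact sets of starting
points \cite{FW12}. From the initial field we push the shells in increasing
order to nonzero values close to those of $\bp$. This reaches ${\cal B}$,
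within the first step, with some probability $c_\Gamma>0$.

We now return to the labels $|j|\le L$, and call $\varrho$ the norm of the rear
pair. Let ${\cal O}$ be the cone of fields for which both rear shells have
modulus at least $\varrho/c_1$, $|\vect b|\le c_1\varrho$, and the shells
$j\ge1$ have norm at most $\delta_1\varrho$. We take $\delta_1$ so small that
$1+R^{2L}\delta_1^2<R$. For small $\varepsilon$ and large $c_1$, the point
$\bp$ is interior to ${\cal O}$. From any field of ${\cal O}$, push the shells
$-L+2,\dots,0$ in turn to the value $\varrho$, which keeps $q<R$. Then increase
$|b_1|$ until $q$ crosses $R$, which it does transversally. After relabelling,
the rear pair is $(\varrho,\varrho)$ and the shells $j\ge1$ still have norm at
most $\delta_1\varrho$. The new field is interior to ${\cal O}$, and $\varrho$
has grown by a factor $\sqrt2$. Each of the $n$ steps can thus be completed
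with probability at least $e^{-c/\Gamma}$, and $\log|\vect b|$ loses at most
$c$ in all. This proves (\ref{local}).

\medskip

In summary, the multifractal form proposed in \cite{GD97} is exact for the
two-fluid model in a co-moving window, and its linear tail survives the removal
of the adiabatic approximation. There is no maximal exponent, and moments
diverge beyond an order that is at most $9/(4\sqrt\Gamma)$ for weak noise.
Self-similar instantons miss this behaviour because the dominant pulses are
slow. Several points remain open. We have not shown that $p_\pm$ actually grows
like $\Gamma^{-1/2}$, nor that the limit defining $s(z)$ exists in the full
model, and the third force of \cite{DDG00} is not covered. Our results also
concern the stochastic model, not the forced and viscous GOY equations. When
coherent events were detected in simulations of the latter, the time allowed
for each step was limited \cite{GD97}, which excludes long stalls. This
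suggests that a two-fluid theory of those events should include such a limit in
its definition.

\end{document}
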